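\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A short proof of a stochastic ordering bound in Stein's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main abstract result of Daly, Lef\`evre and Utev bounds the error in approximation by the equilibrium law of a birth--death process, under an $s$-convex ordering assumption. We prove it, with a slightly smaller bound, by adding two inequalities. The same device shortens the proof of their Poisson approximation theorem for dependent indicators. We also show by example that the two translated Poisson theorems of their preprint are false as stated.
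\end{abstract}

\section{Introduction}\label{intro}

When the dependence in a problem is monotone, Stein's method often gives error bounds that involve only a few moments. The classical instance is Poisson approximation for sums of negatively or positively related indicators; see Barbour \emph{et al.} (1992). Daly \emph{et al.} (2009) traced such bounds to a stochastic ordering, and extended them to birth--death equilibria and to $s$-convex orders. Our aim is to give a simpler proof of their key theorem, which is the proposition in their Section 2.2. All references to that work are to the preprint of December 2009, which we have not compared with the journal version.

Let $\pi$ have the equilibrium law of a birth--death process on $\mathbb{Z}^+=\{0,1,\ldots\}$, or on a subset of it, with birth rates $\alpha_j$ and death rates $\beta_j$, where $\beta_0=0$. Let $W$ be the random variable on $\mathbb{Z}^+$ to be approximated. For a test function $h$, write $f=Sh$ for a function on $\mathbb{Z}^+$ that solves the Stein equation
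\begin{equation}\label{stein}
h(j)-Eh(\pi)\;=\;Af(j)\;:=\;\alpha_jf(j+1)-\beta_jf(j)
\end{equation}
on the range of $W$. The value $f(0)$ may be chosen freely. Poisson, binomial and negative binomial approximation all take this form; see Brown and Xia (2001). The problem is to bound $Eh(W)-Eh(\pi)=E[Af(W)]$.

Daly \emph{et al.} (2009) expand $f$ as an infinite series of Taylor kernels. A separate lemma then inserts two intermediate random variables, splits the resulting series into three by the triangle inequality, and determines the sign and the sum of each. Daly and Johnson (2018, Section 2.1) reprove a first-order Poisson case, again by a series expansion and the triangle inequality. We know of no other proof of the general result. The proof below needs no series, no intermediate variables and no auxiliary lemma. It applies the hypothesis directly to two functions built from $f$, and adds.

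The idea of making a test function monotone or convex by adding a polynomial is not new. Daly \emph{et al.} (2009, Section 4.4) use a first-order form of it for another purpose. For the link between $s$-convex orders, probability metrics and differences of moments, see Boutsikas and Vaggelatou (2002) and Denuit \emph{et al.} (2002). The closest argument that we know is that of Bo{\l}botowski and Bouchitt\'e (2024, Theorem 1.3). They express the second-order Zolotarev distance through a common upper bound in the convex order, using pairs of convex functions whose sum is at most a quadratic. Our inequality (\ref{key}) is a discrete, weighted, $s$th-order counterpart of the easy half of their identity, with a common lower bound in place of an upper one.

Section \ref{abstract} contains the theorem and its proof. In Section \ref{poisson} we apply the same device to Poisson approximation. Section \ref{tp} concerns the two theorems on translated Poisson approximation which Daly \emph{et al.} (2009, Section 5.1) also list as main results, and gives a counterexample to each.

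\section{An abstract approximation theorem}\label{abstract}

\subsection{Statement of the bound}

Suppose that $\alpha=E\alpha_W$ and $\beta=E\beta_W$ are positive and finite. Define the laws of $W_\alpha$ and $W_\beta$ by
\[
\alpha Eg(W_\alpha)=E[\alpha_Wg(W+1)]\quad\mbox{and}\quad \beta Eg(W_\beta)=E[\beta_Wg(W)],
\]
for bounded $g$. Write $\Delta g(x)=g(x+1)-g(x)$ and $C_x^t=\binom{x}{t}$. Let $v_p$ be a Bernoulli variable with mean $p$, independent of everything else.

Fix an integer $s\geq1$. A function $g$ on $\mathbb{Z}^+$ is $s$-convex if $\Delta^sg\geq0$. We write $X\succeq_{s-cx}Z$ if $Eg(X)\geq Eg(Z)$ for every $s$-convex $g$ for which the expectations exist; see Lef\`evre and Utev (1996). The case $s=1$ is the usual stochastic order $\succeq_{st}$. (The displayed definition in Daly \emph{et al.} (2009) has this inequality reversed by a misprint. Their proofs use the direction given here.)

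So that the terms of the bound are finite, we take $\|\Delta^sSh\|_\infty$ and the $s$th moments of $W_\alpha$ and $W_\beta$ to be finite. Set
\[
B_s=\sum_{t=0}^{s-1}|\Delta^tSh(0)|\;\big|E[\alpha_WC_{W+1}^t]-E[\beta_WC_W^t]\big|.
\]
We state the theorem and a corollary, and then turn to the proof.

\begin{theorem}\label{main}
Let $p\in[0,1]$, and let $Y$ be a random variable on $\mathbb{Z}^+$ with $W_\beta-Y\geq0$ a.s.\ and
\begin{equation}\label{order}
W_\alpha\succeq_{s-cx}v_p(W_\beta-Y).
\end{equation}
Then, with $\kappa=\min(\alpha p,\beta)$,
\begin{equation}\label{new}
|Eh(W)-Eh(\pi)|\leq B_s+\|\Delta^sSh\|_\infty\big(\alpha E[C^s_{W_\alpha}]+\beta E[C^s_{W_\beta}]-2\kappa E[C^s_{W_\beta-Y}]\big).
\end{equation}
The same statement holds with $(\alpha,W_\alpha)$ and $(\beta,W_\beta)$ interchanged.
\end{theorem}

Under the same hypotheses, Daly \emph{et al.} (2009) obtain (\ref{new}) with the last bracket replaced by
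\[
\alpha E[C^s_{W_\alpha}]-2\alpha pE[C^s_{W_\beta-Y}]+(\alpha p+|\alpha p-\beta|)E[C^s_{W_\beta}].
\]
This exceeds our bracket by $2(\alpha p-\beta)_+E[C^s_{W_\beta}-C^s_{W_\beta-Y}]\geq0$. Hence Theorem \ref{main} contains their result in full.

The choice $p=1$, $Y=0$ also gives both their first-order bound and their $s$th-order corollary, which they derive separately.

\begin{corollary}
Suppose that either $W_\alpha\succeq_{s-cx}W_\beta$ and $\alpha\geq\beta$, or $W_\beta\succeq_{s-cx}W_\alpha$ and $\beta\geq\alpha$. If $\alpha=\beta$, or if $s=1$ and $Sh(0)=0$, then
\[
|Eh(W)-Eh(\pi)|\leq\|\Delta^sSh\|_\infty\,\big|E[\alpha_WC^s_{W+1}]-E[\beta_WC^s_W]\big|.
\]
\end{corollary}

Indeed, here $\kappa=\min(\alpha,\beta)$ and $B_s=0$. When $\alpha=\beta$, the latter holds because both $C_x^t$ and $-C_x^t$ are $s$-convex for $t<s$.

\subsection{Proof of Theorem \ref{main}}

Write $f=Sh$, $M=\|\Delta^sf\|_\infty$ and $U=W_\beta-Y$, and put
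\[
c(x)=MC_x^s,\qquad r(x)=f(x)-\sum_{t=0}^{s-1}\Delta^tf(0)\,C_x^t.
\]
Let $g$ be either $c+r$ or $c-r$. By Pascal's rule $\Delta C_x^t=C_x^{t-1}$,
\[
g(0)=\Delta g(0)=\cdots=\Delta^{s-1}g(0)=0\quad\mbox{and}\quad\Delta^sg=M\pm\Delta^sf\geq0.
\]
A sequence that starts at zero and has non-negative increments is non-negative. So $\Delta^{s-1}g,\ldots,g$ are non-negative in turn, and $g$ is $s$-convex, non-decreasing and non-negative. In particular $|r|\leq c$, so the expectations below are finite.

From (\ref{order}) and $g(0)=0$ we get $Eg(W_\alpha)\geq pEg(U)$. From $W_\beta\geq U$ we get $Eg(W_\beta)\geq Eg(U)$. Since $g\geq0$, it follows that
\begin{equation}\label{two}
\alpha Eg(W_\alpha)\geq\kappa Eg(U)\quad\mbox{and}\quad\beta Eg(W_\beta)\geq\kappa Eg(U).
\end{equation}
Take $g=c\mp r$ in the first inequality and $g=c\pm r$ in the second, and add. The terms in $r(U)$ cancel, leaving
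\begin{equation}\label{key}
\pm\big(\alpha Er(W_\alpha)-\beta Er(W_\beta)\big)\leq\alpha Ec(W_\alpha)+\beta Ec(W_\beta)-2\kappa Ec(U).
\end{equation}
By (\ref{stein}), $Eh(W)-Eh(\pi)=\alpha Ef(W_\alpha)-\beta Ef(W_\beta)$. The contribution of $r$ to this difference is bounded by (\ref{key}), and that of the polynomial $f-r$ is at most $B_s$ in absolute value. This proves (\ref{new}). Interchanging $(\alpha,W_\alpha)$ and $(\beta,W_\beta)$ only changes the sign of the difference. \qed

\begin{remark}
The ordering (\ref{order}) was used only for two functions, whose differences of orders $1,\ldots,s$ are all non-negative. The theorem therefore holds under the weaker increasing $s$-convex order, used for example by Daly (2016), which does not force any moments to agree.
\end{remark}

\section{Poisson approximation for sums of indicators}\label{poisson}

From now on, $W=X_1+\cdots+X_n$ is a sum of indicators with mean $\lambda>0$ and variance $\sigma^2$. We write $W_i=W-X_i$, $\lambda_2=\sum_i(EX_i)^2$, and $d_{TV}$ for the total variation distance.

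Following Daly \emph{et al.} (2009, Section 4.3), call the indicators approximately locally negatively dependent (ALND) if there are numbers $\delta_i\geq0$ and random variables $Y_i$ on $\mathbb{Z}^+$ such that
\begin{equation}\label{alnd}
E[X_ig(W_i-Y_i)]\leq\delta_iEg(W_i-Y_i),\quad 1\leq i\leq n,
\end{equation}
for all non-negative, non-decreasing $g$. Call them ALPD, the positive counterpart, if the reverse inequalities hold. Put
\[
\delta=\sum_i\delta_i,\qquad\varepsilon=\sum_iE[X_iY_i],\qquad\varepsilon_*=\varepsilon+\sum_i\delta_iE[X_i+Y_i].
\]

Take $\alpha_j=\lambda$ and $\beta_j=j$, so that $\pi\sim\mathrm{Po}(\lambda)$. If $h$ is an indicator function and $Sh(0)=0$, the standard estimates (Barbour \emph{et al.} (1992), Erhardsson (2005)) are
\[
\|\Delta Sh\|_\infty\leq M:=\lambda^{-1}(1-e^{-\lambda})\quad\mbox{and}\quad\|Sh\|_\infty\leq d_\lambda:=\min\big(1,\sqrt{2/(e\lambda)}\big).
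\]

\begin{theorem}\label{local}
Let $K=(\lambda+1)M+d_\lambda$. Then
\[
d_{TV}(\mathcal{L}(W),\mathrm{Po}(\lambda))\leq
\begin{cases}
M(\lambda-\sigma^2+2\varepsilon)+K|\delta-\lambda|&\mbox{in the ALND case,}\\
M(\sigma^2-\lambda+2\varepsilon_*)+K|\delta-\lambda|&\mbox{in the ALPD case.}
\end{cases}
\]
\end{theorem}

This implies the theorem of Daly \emph{et al.} (2009, Section 4.3), which has $|\sigma^2-\lambda|$ in both bounds and $2d_\lambda$ in place of $d_\lambda$. Taking $Y_i=0$ and $\delta_i=EX_i$ gives the classical bounds $M(\lambda-\sigma^2)$ and $M(\sigma^2-\lambda+2\lambda_2)$ for negatively and positively related indicators.

\begin{proof}
Let $f=Sh$ as above. Set $g(x)=Mx\pm f(x)$ for $x\geq0$, and $g(x)=0$ for $x<0$. Then $g\geq0$, $0\leq\Delta g\leq2M$ and $Eg(W+1)\leq K$. Also,
\[
M(\lambda-\sigma^2)\pm E[Af(W)]=E[Ag(W)]=\lambda Eg(W+1)-\sum_iE[X_ig(W_i+1)].
\]
In the ALND case, (\ref{alnd}) gives
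\[
\sum_iE[X_ig(W_i+1)]\leq\sum_iE[X_ig(W_i-Y_i+1)]+2M\varepsilon\leq\delta Eg(W+1)+2M\varepsilon,
\]
so $E[Ag(W)]\geq-K|\delta-\lambda|-2M\varepsilon$. In the ALPD case,
\[
\sum_iE[X_ig(W_i+1)]\geq\sum_i\delta_iEg(W+1-X_i-Y_i)\geq\delta Eg(W+1)-2M\varepsilon_*,
\]
so $E[Ag(W)]\leq K|\delta-\lambda|+2M\varepsilon_*$. In each case the two choices of sign give the stated bound on $|E[Af(W)]|$.
\end{proof}

\section{Translated Poisson approximation}\label{tp}

\subsection{The statements in question}

Let $\mathrm{TP}(\lambda,\sigma^2)$ be the Poisson law with mean $\lambda-\lfloor\lambda-\sigma^2\rfloor$, shifted by $\lfloor\lambda-\sigma^2\rfloor$. Write $D=d_{TV}(\mathcal{L}(W),\mathrm{TP}(\lambda,\sigma^2))$, and let $W^*$ have the $W$-size-biased law. The indicators are negatively (respectively, positively) related if each $X_k$ has non-positive (respectively, non-negative) covariance with every non-decreasing function of the others.

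With their parameters set to $l=0$ and $q=1$, the two theorems of Daly \emph{et al.} (2009, Section 5.1) make the following assertions.
\begin{itemize}
\item[(N)] If the $X_i$ are negatively related and $(W|X_k=1)\succeq_{st}(W|X_k=0)$ for all $k$, then $D\leq\sigma^{-1}+2\sigma^{-2}$.
\item[(P)] If the $X_i$ are positively related and $(W+1|X_k=0)\succeq_{st}(W-1|X_k=1)$ for all $k$, then
\[
D\leq\sigma^{-1}+2\sigma^{-2}+2\sigma^{-2}(\lambda-\lambda_2)\,d_{TV}(\mathcal{L}(W^*),\mathcal{L}(W^*+1)).
\]
\end{itemize}
If $\sigma\to\infty$ and $D\to0$, then $(W-\lambda)/\sigma$ converges in law to a standard normal variable $N$, by the central limit theorem for the Poisson law. To refute (N) and (P), it is thus enough to find examples in which the asserted bound tends to zero while the limit is not normal.

\subsection{Two counterexamples}

\begin{example}
Let $n=2m$, and let $(X_1,\ldots,X_n)$ be uniform on the binary vectors with at most $m$ ones. Given $X_k=1$, the other coordinates are uniform on the vectors with at most $m-1$ ones. Given $X_k=0$, they are uniform on those with at most $m$ ones. The average of a non-decreasing function over the vectors with exactly $j$ ones is non-decreasing in $j$, as one sees by changing a uniformly chosen zero to a one. Hence the $X_i$ are negatively related. For non-decreasing $\phi$, exchangeability gives $\mathrm{Cov}(X_k,\phi(W))=n^{-1}\mathrm{Cov}(W,\phi(W))\geq0$. This is the ordering required in (N).

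Now $W$ is a $\mathrm{Bin}(n,1/2)$ variable conditioned to be at most $m$, an event of probability at least $1/2$. So $2(m-W)/\sqrt n$ converges in law to $|N|$, and has bounded fourth moment. Thus $\sigma\to\infty$, and $(W-\lambda)/\sigma$ converges to the standardized version of $-|N|$. Therefore (N) fails for large $n$.
\end{example}

\begin{example}
Let $a=1/(4\sqrt n)$, and let $\xi$ be uniform on $[\frac12-a,\frac12+a]\subseteq[\frac14,\frac34]$. Given $\xi$, let the $X_i$ be independent indicators with mean $\xi$. They are positively related: for a non-decreasing function $\phi$ of the other indicators, $\mathrm{Cov}(X_k,\phi)=\mathrm{Cov}(\xi,E[\phi|\xi])\geq0$.

To check the ordering in (P), fix $0\leq j\leq n-2$ and put $F(u)=P(\mathrm{Bin}(n-1,u)>j)$. Then $uF'(u)=(j+1)P(\mathrm{Bin}(n-1,u)=j+1)$. Integrating by parts and using $a^2\leq\xi^2/(j+1)$, we find that
\begin{align*}
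P(W_k>j|X_k=1)-P(W_k>j|X_k=0)&=4E[(\xi-\tfrac12)F(\xi)]\\
&=2E[\{a^2-(\xi-\tfrac12)^2\}F'(\xi)]\\
&\leq2E[\xi^2F'(\xi)]/(j+1)\\
&=P(W_k=j+1|X_k=1).
\end{align*}
Hence $P(W_k>j|X_k=0)\geq P(W_k>j+1|X_k=1)$, and this is trivially true for all other integers $j$. That is, $(W|X_k=0)\succeq_{st}(W-2|X_k=1)$, as required.

Here $\lambda-\lambda_2=n/4$ and $\sigma^2=n/4+(n-1)/48$. The law of $W^*$ is that of $(W|X_1=1)$, so $W^*-1$ is a mixture of $\mathrm{Bin}(n-1,u)$ laws with $u\in[\frac14,\frac34]$. By unimodality, the total variation distance between such a law and its unit shift is its largest atom, which is $O(n^{-1/2})$ uniformly in $u$. The bound in (P) is therefore $O(n^{-1/2})$.

On the other hand, conditioning on $\xi$ shows that $2(W-n/2)/\sqrt n$ converges in law to $N+T$, where $T$ is uniform on $[-\frac12,\frac12]$ and independent of $N$. This limit is not normal, since its characteristic function has zeros. Therefore (P) fails for large $n$.
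\end{example}

\begin{remark}
The faulty step is in Step (2) of Daly \emph{et al.} (2009, Section 5.3). There, a quantity $E|\phi(X)-\phi(Z)|$ with independent $X$ and $Z$ is bounded by $2\|\phi\|_\infty d_{TV}(\mathcal{L}(X),\mathcal{L}(Z))$. That estimate is valid in general only with the absolute value outside the expectation. The error does not affect the results proved in Sections \ref{abstract} and \ref{poisson} above. We make no claim about the bounds for particular models, such as $k$-runs, that were deduced from the two theorems.
\end{remark}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\textsc{Barbour, A. D., Holst, L. and Janson, S.} (1992). \emph{Poisson Approximation}. Oxford University Press.

\textsc{Bo{\l}botowski, K. and Bouchitt\'e, G.} (2024). Kantorovich--Rubinstein duality theory for the Hessian. Preprint, arXiv:2412.00516.

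\textsc{Boutsikas, M. V. and Vaggelatou, E.} (2002). On the distance between convex-ordered random variables, with applications. \emph{Adv. Appl. Prob.} \textbf{34}, 349--374.

\textsc{Brown, T. C. and Xia, A.} (2001). Stein's method and birth--death processes. \emph{Ann. Prob.} \textbf{29}, 1373--1403.

\textsc{Daly, F.} (2016). Negative dependence and stochastic orderings. \emph{ESAIM Prob. Statist.} \textbf{20}, 45--65. arXiv:1504.06493.

\textsc{Daly, F. and Johnson, O.} (2018). Relaxation of monotone coupling conditions: Poisson approximation and beyond. \emph{J. Appl. Prob.} \textbf{55}, 742--759. arXiv:1706.04064.

\textsc{Daly, F., Lef\`evre, C. and Utev, S.} (2009). Stein's method and stochastic orderings. Preprint, arXiv:0912.1448. Journal version: \emph{Adv. Appl. Prob.} \textbf{44} (2012), 343--372.

\textsc{Denuit, M., Lef\`evre, C. and Utev, S.} (2002). Measuring the impact of dependence between claims occurrences. \emph{Insurance Math. Econom.} \textbf{30}, 1--19.

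\textsc{Erhardsson, T.} (2005). Stein's method for Poisson and compound Poisson approximation. In \emph{An Introduction to Stein's Method}, eds A. D. Barbour and L. H. Y. Chen. Singapore University Press, pp. 61--113.

\textsc{Lef\`evre, C. and Utev, S.} (1996). Comparing sums of exchangeable Bernoulli random variables. \emph{J. Appl. Prob.} \textbf{33}, 285--310.

\endgroup
\end{document}
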